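\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd,tikz-cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bK}{\breve{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
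\newcommand{\cl}{\mathrm{cl}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title{Picard groups of Galois extensions of the $K(n)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$, and let $G$ be an open subgroup or a non-central closed normal subgroup of the Morava stabilizer group. We show that every $G$-equivariant line bundle on Lubin--Tate space is a $p$-adic power of the Hodge bundle twisted by a constant line bundle. At height $2$ and $p\le 3$ we prove this up to finite index. This computes the algebraic Picard groups of the spectra $E_n^{hG}$ as a Mackey functor. Above height $1$, among these groups $G$, the answer was known essentially only for the full stabilizer group.

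We deduce the rank of $\Pic_{K(n)}(E_n^{hG})$ for all open $G$ at all primes, and the whole group at large primes when $G$ contains the central roots of unity. We also show that a finite Galois extension of the $K(n)$-local sphere can have an infinite exotic Picard group.
\end{abstract}

\maketitle
\tableofcontents

The Picard group of the $K(n)$-local category is the natural index set for $K(n)$-local homotopy groups. Its study goes back to Hopkins--Mahowald--Sadofsky \cite{HMS}, who compared invertible spectra with equivariant line bundles on Lubin--Tate space. The $K(n)$-local sphere is the bottom of a Galois tower, formed by the homotopy fixed points $E_n^{hG}$ of Morava $E$-theory for closed subgroups $G$ of the stabilizer group $\Gn$ \cite{DH,Rognes}. One would like to know the Picard groups of this tower and the maps between them.

Li--Zhang \cite{LZ} constructed the descent spectral sequence for this problem and solved the problem at height $1$. For $p$ odd and $G=\Z/m\times(1+p^k\Z_p)$ they found
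\[
\Pic_{K(1)}\bigl(E_1^{hG}\bigr)\cong \Z/2m\oplus\Z_p .
\]
At higher heights the first unknown term in their spectral sequence is $H^1_c(G;\pi_0(E_n)^\times)$. For $G=\Gn$, Hopkins predicted that this group has rank $2$, and Barthel--Schlank--Stapleton--Weinstein \cite{BSSWpic} computed it at all heights and primes. They pass to Drinfeld's symmetric space and use its integral $p$-adic cohomology \cite{CDN}. For a smaller group $G$ one meets a covering of Drinfeld's space instead, and no such computation is available there.

This paper computes $H^1_c(G;\pi_0(E_n)^\times)$ for $n\ge2$ and all \emph{large} subgroups $G$ (Definition \ref{defn:large}). These include every open subgroup, and every closed normal subgroup that is not central. Central subgroups act trivially on $\pi_0(E_n)$, so every Galois extension of the sphere inside $E_n$ is accounted for. Write $W=W(\F_{p^n})$ and $\omega=\pi_2(E_n)$.

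\begin{thm*}[Main Theorem \ref{thm:alg}]
Let $n\ge2$ and let $G\le\Gn$ be large. The map
\[
H^1_c(G;W^\times)\oplus\Z_p\longrightarrow H^1_c\bigl(G;\pi_0(E_n)^\times\bigr),\qquad(\chi,\lambda)\longmapsto\chi\cdot\langle\omega\rangle^\lambda,
\]
is injective with finite cokernel. It is an isomorphism unless $(n,p)$ is $(2,2)$ or $(2,3)$.
\end{thm*}

Here $\langle\omega\rangle$ is the pro-$p$ part of the class of $\omega$. The group $H^1_c(G;W^\times)$ is an elementary group of characters (Lemma \ref{lem:char}). To state the topological consequence, let $m$ be the order of the image of $G\cap\Sn$ in $\F_{p^n}^\times$. Let $f$ be the index of the image of $G$ in $\Gal(\F_{p^n}/\F_p)$ if $G$ is open, and let $f=0$ otherwise.

\begin{thm*}[Main Theorem \ref{thm:top}]
Let $n\ge2$ and let $G\le\Gn$ be large.
\begin{enumerate}
\item If $p$ is odd and $(n,p)\ne(2,3)$, there is an exact sequence
\[
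0\to\kappa\bigl(E_n^{hG}\bigr)\to\Pic_{K(n)}\bigl(E_n^{hG}\bigr)\to\Z/2m\oplus\Z_p\oplus\Z_p^{f}\to0
\]
in which $\Sigma E_n^{hG}$ maps to $(1,1,0)$.
\item If $G$ is open, then at every prime $\Pic_{K(n)}(E_n^{hG})$ is the sum of $\Z_p^{1+f}$ and a group of bounded exponent.
\item If $2p-1>n^2$, $(p-1)\nmid n$, and $G$ contains the central subgroup $\mu_{p-1}$, then $\Pic_{K(n)}(E_n^{hG})\cong\Z/2m\oplus\Z_p^{1+f}$.
\end{enumerate}
\end{thm*}

Thus the height $1$ pattern does not persist. At height $1$ the suspension acquires $p^k$-th roots for every $k$ as one climbs the tower \cite[\S4.2]{LZ}. In the situation of (1) it never acquires a $p$-th root.

The exotic Picard group $\kappa(E_n^{hG})$ also behaves differently. The homotopy groups of the $K(n)$-local sphere are finitely generated over $\Z_p$ \cite{OAIfin}, and one might hope that ``bounded exponent'' in (2) can be improved to ``finite''. It cannot.

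\begin{thm*}[Main Theorem \ref{thm:exotic}]
Let $n\ge3$ be odd and $2p-1>n^2$. For every open pro-$p$ subgroup $G\le\Sn$, the group $\kappa(E_n^{hG})$ is infinite.
\end{thm*}

The idea of bringing the Lubin--Tate and Drinfeld towers to bear on such questions is due to \cite{BSSWrat,BSSWpic}. We use the towers differently, and we need no knowledge of the cohomology of Drinfeld's space or of its coverings. The logarithmic derivative turns a line bundle into a cohomology class with values in $1$-forms. On the Drinfeld side these forms become the tangent bundle with one Tate twist. This twist and the open mapping theorem bound the solutions of the cocycle equation over a single affinoid, and the action of $\SL_n(\Q_p)$ makes the bound uniform. It follows in Section \ref{sec:drinfeld} that the cohomology has rank one. A Frobenius argument from Section \ref{sec:inv} then leads back from forms to units. For $G=\Gn$ and $n\ge3$ this gives a new proof of the algebraic computation in \cite{BSSWpic}. For related results on line bundles over the Drinfeld half plane, see \cite{AW}.

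We do not treat non-central closed subgroups that are not large, such as the non-central finite ones. We also do not determine the finite cokernel in the two exceptional cases, or the exotic groups in general.

\subsection*{Notation and conventions}
\begin{itemize}
\item Throughout, $n\ge2$ and $d=n-1$. We call $(n,p)$ \emph{exceptional} if it is $(2,2)$ or $(2,3)$.
\item $D$ is the division algebra of invariant $1/n$ over $\Q_p$, and $\det$ is its reduced norm. We put $\Sn=\cO_D^\times$, $\SL_1(D)=\ker(\det)$ and $\Gn=\Sn\rtimes\Gal(\F_{p^n}/\F_p)\cong D^\times/p^\Z$.
\item $A=\pi_0(E_n)=W\llbracket u_1,\dots,u_d\rrbracket$ has maximal ideal $\fm$, and $\sigma$ is the Frobenius of $W$. We write $\Omega$ for the module of continuous $1$-forms of $A$ over $W$, and $\Lambda=A^\times/W^\times$. The map $\dlog$ embeds $\Lambda$ in $\Omega$.
\item We fix a generator $e$ of $\omega$ and define a cocycle $w$ by $g(e)=w_ge$. We write $w=\bar w\cdot\langle w\rangle$ according to $A^\times=\mu_{p^n-1}\times(1+\fm)$. The class of $\langle w\rangle^\lambda$ is $\langle\omega\rangle^\lambda$. The section $v_1=u_1e^{p-1}$ of $\omega^{p-1}/p$ is invariant.
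\item $k=\overline{\F}_p$, $\breve W=W(k)$ and $\bK=\breve W[1/p]$. The letter $U$ always denotes an open subgroup of $\Sn$.
\end{itemize}

\section{Recollections on Picard groups and Lubin--Tate spaces}

This section fixes the class of groups we work with and states the main results we take from the literature.

\subsection{Algebraic and exotic Picard groups}

\begin{defn}\label{defn:large}
A closed subgroup $G\le\Gn$ is \textbf{large} if $G\cap\SL_1(D)$ is open in $\SL_1(D)$.
\end{defn}

\begin{lem}
A closed normal subgroup $G\le\Gn$ is either large or contained in the center $\Z_p^\times$.
\end{lem}
\begin{proof}
The Lie algebra of $G$ is an ideal of $D=\Q_p\oplus\mathfrak{sl}_1(D)$, and $\mathfrak{sl}_1(D)$ is simple. So if $G$ is not large, then $G\cap\SL_1(D)$ is finite. This finite group contains $[g,s]$ for all $g\in G$ and $s\in\Sn$. Hence each $g\in G$ commutes with a neighborhood of $1$ in $\Sn$, and therefore with $D$.
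\end{proof}

For a closed subgroup $G\le\Gn$, let $\Pic^{\alg}(G)$ be the group of invertible graded $\pi_*(E_n)$-modules with a continuous semilinear $G$-action. Its even part $\Pic^{\alg,0}(G)=H^1_c(G;A^\times)$ has index $2$. The class of $\Sigma E_n$ is odd and has square $\omega^{-1}$. Base change to $E_n$ defines a homomorphism
\[
\varepsilon\colon\Pic_{K(n)}\bigl(E_n^{hG}\bigr)\longrightarrow\Pic^{\alg}(G),
\]
and the \textbf{exotic Picard group} $\kappa(E_n^{hG})$ is its kernel.

\begin{thm}[Li--Zhang, {\cite[\S\S3.2--3.4]{LZ}}]\label{thm:LZ}
Let $G\le\Gn$ be closed.
\begin{enumerate}
\item $K(n)$-local modules satisfy descent along $E_n^{hG}\to E_n$. In particular, a module is invertible if its base change to $E_n$ is.
\item There is a spectral sequence
\[
E_2^{s,t}=H^s_c\bigl(G;\pi_t\pic(E_n)\bigr)\Longrightarrow\pi_{t-s}\pic_{K(n)}\bigl(E_n^{hG}\bigr),
\]
where $\pi_t\pic(E_n)$ is $\Z/2$, $A^\times$, $\pi_{t-1}(E_n)$ for $t=0$, $t=1$, $t\ge2$ respectively. The filtration on the $0$-stem is finite, and $\kappa(E_n^{hG})$ is the part in filtration at least $2$.
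\item If $p$ is odd and $2|G\cap\mu_{p-1}|+1>\mathrm{cd}_pG$, then $\kappa(E_n^{hG})=0$.
\end{enumerate}
\end{thm}

\subsection{The Lubin--Tate and Drinfeld towers}

Let $\cG$ be the universal $p$-divisible group over $A$, so that $\omega=\omega_\cG$. Let $X$ be the rigid generic fiber of $\breve W\llbracket u_1,\dots,u_d\rrbracket$, an open polydisc over $\bK$. Let $\cH\subset\mathbb{P}^{d}_{\bK}$ be the complement of the $\Q_p$-rational hyperplanes.

\begin{thm}[see Gross--Hopkins, \cite{GH}]\label{thm:GH}
\leavevmode
\begin{enumerate}
\item There is an $\Sn$-equivariant Kodaira--Spencer isomorphism $\Omega\cong\omega_\cG\otimes\omega_{\cG^\vee}$. The line bundle $\bigwedge^d\Omega$ is the twist of $\omega^n$ by a character $\Sn\to\Z_p^\times$.
\item There is an \'etale $\Sn$-equivariant map $X\to\mathbb{P}^d_{\bK}$, where $\Sn$ acts on the target through $D\otimes\bK\cong M_n(\bK)$.
\end{enumerate}
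\end{thm}

\begin{thm}[Faltings, Fargues, Scholze--Weinstein, \cite{Faltings,Fargues,SW,Weinstein}]\label{thm:towers}
Let $M\to X$ be the pro-\'etale $\GL_n(\Z_p)$-torsor of bases of $T_p\cG$. It is a perfectoid space over $\bK$, with commuting actions of $\Sn$ and of $\{h\in\GL_n(\Q_p):\det h\in\Z_p^\times\}$. On $M$ there is the Hodge--Tate exact sequence
\[
0\to\Lie\cG\otimes\hO(1)\to\hO^n\to\omega_{\cG^\vee}\otimes\hO\to0 .
\]
The line on the left defines an equivariant map $\pi\colon M\to\cH$, which is a pro-\'etale $\Sn$-torsor.
\end{thm}

We also use the integral form of this sequence \cite[Th\'eor\`eme II.1.1]{Fargues}. For a $p$-divisible group $\cG$ over the valuation ring $\cO_C$ of a complete algebraically closed extension of $\Q_p$,
\begin{equation}\label{eqn:HT}
\text{the cokernel of }\;T_p\cG\otimes\cO_C\to\omega_{\cG^\vee}\;\text{ is killed by }p^2 .
\end{equation}

\begin{thm}[Scholze, {\cite[Corollary 6.19]{Scholze}}]\label{thm:Scholze}
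Let $\mathcal V$ be a vector bundle on a smooth affinoid $Y$ over $\bK$. Then, naturally in $Y$ and $\mathcal V$,
\begin{gather*}
H^0_{\proet}(Y;\mathcal V\otimes\hO)=\mathcal V(Y),\qquad H^0_{\proet}(Y;\mathcal V\otimes\hO(1))=0,\\
H^1_{\proet}(Y;\mathcal V\otimes\hO(1))=(\mathcal V\otimes\Omega^1_Y)(Y).
\end{gather*}
\end{thm}

\section{Invariants of open subgroups on Lubin--Tate space}\label{sec:inv}

In this section we show that an open subgroup $U\le\Sn$ has very few invariants, in characteristic $0$ and in characteristic $p$. We then use this to compare $H^1_c(U;\Lambda)$ with $H^1_c(U;\Omega)$ in Proposition \ref{prop:dlog}.

\subsection{Invariant functions and forms}

\begin{lem}\label{lem:char0}
Every $U$-invariant analytic $1$-form or $2$-form on $X$ is zero. Every $U$-invariant analytic endomorphism of $\Omega^1_X$ is a constant in $\bK$. In particular $\Omega^U=0$ and $\Lambda^U=0$.
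\end{lem}
\begin{proof}
The map in Theorem \ref{thm:GH}(2) embeds a small closed polydisc around the origin into an affine chart of $\mathbb{P}^d$, with coordinates $x_1,\dots,x_d$. This polydisc is stable under an open subgroup of $U$, which acts by projective transformations. An invariant tensor is therefore killed by the Lie derivatives along $D$, and hence along $D\otimes\bK=\mathfrak{gl}_n(\bK)$.

These vector fields include $\partial_i$ and $x_i\partial_j$. The former force the tensor to have constant coefficients, and the latter force it to be $\mathfrak{gl}_d$-invariant. This proves the claims on the small polydisc. They extend to $X$ by the identity theorem.
\end{proof}

Put $R_n=k\llbracket u_1,\dots,u_{n-1}\rrbracket$. The next proof uses the transchromatic extension studied by Gross and Torii \cite{Gross,Torii}; see also \cite{BMR}. Strong results on invariant ideals of $R_n$ were recently obtained in \cite{OAIchai,Ma}, but we do not need them.

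\begin{prop}\label{prop:functions}
We have $R_n[1/u_1]^U=k$.
\end{prop}
\begin{proof}
Let $\mathfrak p=(u_1,\dots,u_{n-2})$ and $t=u_{n-1}$, so that $R_n/\mathfrak p=k\llbracket t\rrbracket$. Put $F=k(\!(t)\!)$. We first show that $F^U=k$.

The ring $\End(\cG_{k\llbracket t\rrbracket})$ embeds in $\cO_D$, so its nonzero elements are isogenies. It therefore acts faithfully on the Tate module of $\cG_F$, which has rank one, and so it equals $\Z_p$. An element of $\Sn$ that acts trivially on $k\llbracket t\rrbracket$ lifts to this ring. Hence $U$ acts on $F$ through an infinite quotient. If $F^U\ne k$, then $U$ fixes some $x\neq0$ of positive valuation. It then fixes the subfield $k(\!(x)\!)$, over which $F$ is finite. This is a contradiction.

This settles $n=2$. Let $n\ge3$, and assume the result at height $n-1$. The formal group over $F$ has height $n-1$. Let $L/F$ classify its isomorphisms with the Honda formal group of that height. By \cite[Theorem 3.5]{Gross}, $L$ is a field and $\Gal(L/F)=\mathbb{S}_{n-1}$. The action of $U$ extends to $L$ by functoriality and commutes with $\mathbb{S}_{n-1}$. The minimal polynomial over $F$ of an element of $L^U$ has coefficients in $F^U$, so $L^U=k$.

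Let $O$ be the completed local ring of $R_n$ at $\mathfrak p$. Let $O_L$ be the completion of its ind-\'etale extension with residue field $L$. Both groups act on $O_L$. The formal group over $O_L$ is a deformation of the Honda group of height $n-1$. It is classified by an $\mathbb{S}_{n-1}$-equivariant map
\[
R_{n-1}=k\llbracket y_1,\dots,y_{n-2}\rrbracket\longrightarrow O_L,
\]
whose image is fixed by $U$. The height filtration is intrinsic, so $(y_1,\dots,y_i)=(u_1,\dots,u_i)$ in $O_L$ for $i\le n-2$. Thus the associated graded ring of $O_L$ is $L[y_1,\dots,y_{n-2}]$, with $U$ acting on the coefficients. Since $L^U=k$, successive approximation gives $O_L^U=R_{n-1}$.

As $y_1$ is a unit multiple of $u_1$, an element of $R_n[1/u_1]^U$ lies in $R_{n-1}[1/y_1]$. It comes from $O[1/u_1]$, so it is fixed by $\mathbb{S}_{n-1}$. By induction it is constant.
\end{proof}

\begin{prop}\label{prop:forms}
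The $k$-vector space $(\Omega\otimes_AR_n[1/u_1])^U$ is zero unless $(n,p)$ is exceptional. In the exceptional cases it has dimension at most one.
\end{prop}
\begin{proof}
Put $R=R_n[1/u_1]$ and let $\eta\ne0$ be an invariant form.

Suppose $n=2$. By Theorem \ref{thm:GH}(1), $\eta^{p-1}/v_1^2$ is an invariant function, hence a nonzero constant. So $(p-1)\operatorname{ord}_{u_1}(\eta)=2$ and $p\le3$. The ratio of two nonzero invariant forms is constant for the same reason.

Suppose $n\ge3$. Over $R$ the group $\cG$ is ordinary. The Hodge--Tate maps then give equivariant isomorphisms $\cG[p]^{\et}\otimes\cO\cong\omega_{\cG^\vee}$ and $\cG^\vee[p]^{\et}\otimes\cO\cong\omega_\cG$. Hence
\[
\Omega\otimes_A R\cong\mathbb L\otimes_{\F_p}\cO,\qquad \mathbb L=\cG[p]^{\et}\otimes\cG^\vee[p]^{\et},
\]
where the second factor of $\mathbb L$ has rank one. Let $R'$ be the finite \'etale $R$-algebra that classifies bases of $\mathbb L$. The group $U$ acts on $R'$ and fixes the tautological basis, so it fixes the coordinates of $\eta$ in that basis. Their characteristic polynomials over $R$ have coefficients in $R^U=k$. The coordinates are therefore locally constant, and $\eta\in H^0_{\et}(\Spec R;\mathbb L)\otimes k$. It follows that $\cG[p]^{\et}$ contains a local system of rank one.

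Write the $p$-series over $R_n$ as $x^ph(x^p)$, where $h(0)=u_1$. The ring $R_n\llbracket y\rrbracket/(h(y))$ is regular local, hence a domain. After inverting $u_1$, its spectrum is the complement of the zero section in $\cG[p]^{\et}$. So the monodromy group is transitive on the nonzero vectors of $\F_p^{n-1}$. Since $n-1\ge2$, it preserves no line. This is a contradiction.
\end{proof}

\subsection{Logarithmic forms}

Let $\Omega^{\cl}\subseteq\Omega$ be the module of closed forms and put $H=\Omega^{\cl}/dA$. We write $[\eta]$ for the class of $\eta$ in $H$.

\begin{lem}\label{lem:HU}
We have $H^U=0$.
\end{lem}
\begin{proof}
Let $\bar\fm$ be the maximal ideal of $A/p$. Fontaine \cite[Chapter II, \S5]{Fontaine} shows that the formula $(a_i)_{i\ge0}\mapsto\sum p^{-i}\hat a_i^{p^i}$ identifies the Witt covectors of $A/p$ with $\{x\in W[1/p]\llbracket u_1,\dots,u_d\rrbracket:dx\in\Omega\}/pA$. Here $\hat a_i$ is any lift of $a_i$. Dividing by the constants and by the component $a_0$ gives a bijection
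\[
\prod_{i\ge1}\bar\fm\longrightarrow H,\qquad(a_i)\longmapsto\Bigl[\sum_{i\ge1}\hat a_i^{p^i-1}d\hat a_i\Bigr].
\]
It does not depend on the lifts, so it is $U$-equivariant. Finally $\bar\fm^U=0$ by Proposition \ref{prop:functions}.
\end{proof}

Let $\varphi\colon A\to A$ be a continuous $\sigma$-linear lift of Frobenius. Then $\varphi^*\Omega\subseteq p\Omega$, and we define a $\sigma$-linear map
\[
\Phi\colon\Omega^{\cl}\to H,\qquad\Phi(\eta)=[p^{-1}\varphi^*\eta].
\]

\begin{lem}\label{lem:Phi}
The map $\Phi$ is independent of $\varphi$, and hence is $U$-equivariant. A closed form $\eta$ satisfies $\Phi(\eta)=[\eta]$ if and only if $\eta\in\dlog A^\times$.
\end{lem}
\begin{proof}
Write $\eta=dx$ with $x\in W[1/p]\llbracket u_1,\dots,u_d\rrbracket$ and $x(0)=0$. If $\varphi'(u_j)=\varphi(u_j)+p\delta_j$, then Taylor's formula gives
\[
p^{-1}(\varphi'x-\varphi x)=\sum_{|I|\ge1}p^{|I|-1}\delta^I\varphi\bigl(\partial^Ix/I!\bigr).
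\]
If $I_j\ne0$, then $\partial^Ix/I!\in I_j^{-1}A$, because $\partial_jx\in A$. So the sum converges in $A$, and $\Phi$ is independent of $\varphi$. Equivariance follows because $g\varphi g^{-1}$ is another lift of Frobenius.

Now take $\varphi(u_j)=u_j^p$. The equation $\Phi(\eta)=[\eta]$ says that $x-p^{-1}\varphi x\in A$. By Dwork's lemma, this holds if and only if $\exp(x)\in A$.
\end{proof}

\begin{lem}\label{lem:nontorsion}
Suppose $b\in W$ and $\xi\in H$ satisfy $b[\dlog w_g]=g\xi-\xi$ for all $g\in U$. Then $b=0$.
\end{lem}
\begin{proof}
Otherwise we may scale so that $b=p^j$. The operator $\varphi^*$ on $H$ is induced by $p\Phi$. It commutes with $U$ and multiplies $[\dlog w_g]$ by $p$. So $(\varphi^*-p)\xi$ is invariant, and it vanishes by Lemma \ref{lem:HU}. If $\xi=[\eta]$, this says that $\Phi(p\eta)=[p\eta]$. Hence $p\eta=\dlog x$ for some $x\in A^\times$.

Put $s=e^{p^{j+1}}/x$. Then $g(s)=y_gs$, where $y_g=w_g^{p^{j+1}}x/g(x)$ satisfies $\dlog y_g\in dA$. A unit $y$ with $\dlog y\in dA$ is constant modulo $p$. Indeed, after scaling so that $y(0)=1$, we have $\log y\in A$, and so $y^p=\exp(p\log y)\in1+pA$.

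It follows that $s^{p^n-1}$ is an invariant generator of $\omega^{(p-1)N}/p$ for some $N>0$. Then $v_1^N/s^{p^n-1}$ is a nonzero invariant element of $\bar\fm$. This contradicts Proposition \ref{prop:functions}.
\end{proof}

Let $\alpha\in H^1_c(U;\Omega)$ be the class of $\dlog w$. It is the equivariant Atiyah class of $\omega$.

\begin{prop}\label{prop:dlog}
The class $\alpha$ is not torsion. The map
\[
\dlog\colon H^1_c(U;\Lambda)\longrightarrow H^1_c(U;\Omega)
\]
is injective, and the preimage of $W\alpha$ is $\{\langle\omega\rangle^\lambda:\lambda\in\Z_p\}\cong\Z_p$.
\end{prop}
\begin{proof}
Let $c$ be a cocycle with values in $\Lambda$. Suppose that
\[
\dlog c_g=b\dlog w_g+g\eta-\eta\qquad(g\in U)
\]
for some $b\in W$ and $\eta\in\Omega$. Then $d\eta$ is invariant, so $\eta$ is closed by Lemma \ref{lem:char0}. When $c=1$, Lemma \ref{lem:nontorsion} gives $b=0$. So $\alpha$ is not torsion.

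In general, apply $[-]-\Phi$ to both sides and put $\xi=[\eta]-\Phi(\eta)$. By Lemma \ref{lem:Phi},
\[
0=(b-\sigma b)[\dlog w_g]+g\xi-\xi .
\]
Lemma \ref{lem:nontorsion} gives $b=\sigma b$, that is, $b\in\Z_p$. Then $\xi\in H^U=0$, so $\eta=\dlog x$ for a unit $x$. Therefore $c_g=\langle w_g\rangle^b\cdot g(x)/x$ in $\Lambda$. This identifies the preimage of $W\alpha$, and the case $b=0$ gives injectivity.
\end{proof}

\section{Cohomology of differentials through the Drinfeld tower}\label{sec:drinfeld}

The goal of this section is Theorem \ref{thm:rankone}, which says that $\alpha$ generates $H^1_c(U;\Omega)$ up to finite index. The main step is the uniform estimate in Proposition \ref{prop:uniform}.

Let $\cE$ be the pullback of $\Omega^1_X$ to $M$. At each rank one point of $M$, the lattice $\Omega$ defines a norm $|\cdot|$ on the fiber of $\cE$. These norms are invariant under $\Sn\times\GL_n(\Z_p)$. For an affinoid open $V\subset\cH$, put $M_V=\pi^{-1}(V)$ and $\Sigma_V=M_V/U$. Then $\Sigma_V$ is a smooth affinoid, finite \'etale over $V$, and $M_V\to\Sigma_V$ is a pro-\'etale $U$-torsor.

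\subsection{A uniform estimate}

Let $T=\mathcal{H}om(\ell,\cO^n/\ell)$ be the tangent bundle of $\mathbb{P}^d$, where $\ell\subset\cO^n$ is the tautological line. The maximum norm on $\cO^n$ induces a norm on $T$, which we call the standard norm.

\begin{lem}\label{lem:twist}
There is an $\Sn\times\GL_n(\Z_p)$-equivariant isomorphism $\cE\cong\pi^*T\otimes\hO(1)$. Under it, $|\cdot|$ and the standard norm differ by a factor of at most $p^4$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:towers}, on $M$ we have $\omega_{\cG^\vee}=\pi^*(\cO^n/\ell)$ and $\omega_\cG=\pi^*\ell^\vee(1)$. Now apply Theorem \ref{thm:GH}(1). To compare the norms, apply \eqref{eqn:HT} to $\cG$ and to $\cG^\vee$ at each point.
\end{proof}

\begin{lem}\label{lem:closedrange}
For every affinoid open $V\subset\cH$ there is a constant $C_V$ such that
\[
\|x\|\le C_V\sup_{g\in U}\|gx-x\|\qquad\text{for all }x\in\hO(1)(M_V).
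\]
Here $\|\cdot\|$ is the supremum norm on $M_V$.
\end{lem}
\begin{proof}
Put $B=\cO(\Sigma_V)$ and $N=\hO(1)(M_V)$. Then $N$ is a Banach $B$-module with a continuous $B$-linear action of $U$. The Cartan--Leray spectral sequence for $M_V\to\Sigma_V$ and Theorem \ref{thm:Scholze} give
\[
N^U=0,\qquad H^1_c(U;N)\hookrightarrow H^1_{\proet}(\Sigma_V;\hO(1))=\Omega^1(\Sigma_V).
\]
Let $Z$ be the Banach $B$-module of continuous $1$-cocycles. Since $B$ is noetherian, the coboundary map $\partial\colon N\to Z$ is injective with finitely generated cokernel.

Choose generators of the cokernel to obtain a continuous surjection $N\oplus B^r\to Z$. It is open by the open mapping theorem. The preimage of $\partial N$ has the form $N\oplus J$ for a submodule $J\subseteq B^r$, and $J$ is closed because $B$ is affinoid. Hence $\partial N$ is closed in $Z$. By the open mapping theorem again, $\partial\colon N\to\partial N$ has a bounded inverse.
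\end{proof}

\begin{prop}\label{prop:uniform}
There is a constant $C$ with the following property. If $\eta\in\cE(M)$ is $\GL_n(\Z_p)$-invariant and $|g\eta-\eta|\le1$ on $M$ for all $g\in U$, then $|\eta|\le C$ on $M$.
\end{prop}
\begin{proof}
The group $\SL_n(\Q_p)$ acts cocompactly on its building. So there is a $\GL_n(\Z_p)$-stable affinoid $V\subset\cH$ whose $\SL_n(\Q_p)$-translates cover $\cH$. By the Cartan decomposition, $\cH$ is covered by the sets $htV$, with $h\in\SL_n(\Z_p)$ and $t\in\SL_n(\Q_p)$ diagonal. Since $\eta$ and the norm are invariant under $h$, it is enough to bound $\eta$ on $M_{tV}$ independently of $t$.

The homogeneous coordinates $z_1,\dots,z_n$ do not vanish on $\cH$. So there is $C_1\ge1$ with $|z_i/z_j|\le C_1$ on $V$ for all $i,j$. Let $t$ act by $z_i\mapsto t_iz_i$, and choose $j$ with $|t_j|$ maximal. Then the affine coordinates $x_i=z_i/z_j$ satisfy $|x_i|\le C_1$ on $tV$.

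Consider the frame $(\partial/\partial x_i)_{i\ne j}$ of $T$ over $tV$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\cO^n$. The vector $\sum a_i\,\partial/\partial x_i$ sends the generator $(x_1,\dots,x_n)$ of $\ell$ to the class of $\sum_{i\ne j}a_i\epsilon_i$. The generator has norm between $1$ and $C_1$. The class has norm between $C_1^{-1}\max|a_i|$ and $\max|a_i|$. So the standard norm differs from the maximum norm in this frame by a factor of at most $C_1^2$.

The frame comes from $\cH$, so $U$ fixes it. By Lemma \ref{lem:twist} we obtain a $U$-equivariant isomorphism
\[
\cE|_{M_{tV}}\cong\hO(1)^d
\]
that changes norms by a factor of at most $p^4C_1^2$. Translation by $t$ is a $U$-equivariant isomorphism $M_V\cong M_{tV}$ over $\bK$. Hence Lemma \ref{lem:closedrange} holds for $tV$ with the same constant $C_V$. Applying it to the coordinates of $\eta$ gives $|\eta|\le p^8C_1^4C_V$ on $M_{tV}$.
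\end{proof}

\subsection{The Atiyah class generates}

\begin{prop}\label{prop:rank}
The $W$-module $H^1_c(U;\Omega)$ has rank at most one.
\end{prop}
\begin{proof}
Put $\breve\Omega=\breve W\widehat\otimes_W\Omega$, and let $a\colon U\to\breve\Omega$ be a continuous cocycle. For each affinoid open $V\subset\cH$, it restricts to a continuous cocycle with values in $\cE(M_V)$. Lemma \ref{lem:twist}, the Cartan--Leray spectral sequence and Theorem \ref{thm:Scholze} give $\cE(M_V)^U=0$ and an injection
\begin{equation}\label{eqn:theta}
H^1_c(U;\cE(M_V))\hookrightarrow H^1_{\proet}(\Sigma_V;T\otimes\hO(1))=H^0(\Sigma_V;\mathcal{E}nd(T)).
\end{equation}
Here we used that $\Sigma_V$ is \'etale over $\cH$, so that $\Omega^1_{\Sigma_V}=T^\vee$.

The images of $a$ glue to an endomorphism $\theta(a)$ of $T$ over $M/U$. It is $\GL_n(\Z_p)$-invariant because $a$ is. On $M$ we have $\mathcal{E}nd(\pi^*T)=\mathcal{E}nd(\cE)$. So $\theta(a)$ descends along $M\to X$ to a $U$-invariant analytic endomorphism of $\Omega^1_X$. By Lemma \ref{lem:char0} it is a constant. We have constructed a $\breve W$-linear map
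\[
\theta\colon H^1_c(U;\breve\Omega)\longrightarrow\bK .
\]

Suppose $\theta(a)=0$. By \eqref{eqn:theta}, for each $V$ there is $\eta_V\in\cE(M_V)$ with $a_g=g\eta_V-\eta_V$, and it is unique. By uniqueness, these sections glue to a $\GL_n(\Z_p)$-invariant section $\eta\in\cE(M)$, which descends to an analytic $1$-form on $X$. Since $|a_g|\le1$, Proposition \ref{prop:uniform} shows that $\eta$ is bounded. A bounded form on the open polydisc lies in $\breve\Omega[1/p]$. Thus the class of $a$ is torsion.

It follows that any two classes in $H^1_c(U;\Omega)$ satisfy a nontrivial $\breve W$-linear relation in $H^1_c(U;\breve\Omega)$. The $W$-module $\breve W$ is topologically free, so some $W$-linear map $\breve W\to W$ is nonzero on one of the two coefficients. It induces an equivariant map $\breve\Omega\to\Omega$, which carries the relation to a nontrivial one over $W$.
\end{proof}

\begin{thm}\label{thm:rankone}
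The quotient $H^1_c(U;\Omega)/W\alpha$ is finite. It is zero unless $(n,p)$ is exceptional.
\end{thm}
\begin{proof}
Put $Q=H^1_c(U;\Omega)$. It is a profinite $W$-module, because $U$ is topologically finitely generated. By Propositions \ref{prop:dlog} and \ref{prop:rank}, $Q/W\alpha$ is torsion. A torsion profinite abelian group has bounded exponent, so $p^jQ\subseteq W\alpha$ for some $j$. Since $\Omega^U=0$, we have $Q[p]\cong(\Omega/p)^U$, and this is finite by Proposition \ref{prop:forms}. Hence $Q$ is finitely generated of rank one, and $Q/W\alpha$ is finite.

Suppose $(n,p)$ is not exceptional. Then $Q[p]=0$, so it remains to show that $\alpha\notin pQ$. If $\alpha\in pQ$, there is $\eta\in\Omega/p$ with $\dlog w_g=g\eta-\eta$ modulo $p$. The invariance of $v_1$ gives $g(u_1)w_g^{p-1}=u_1$ modulo $p$, and so
\[
g(\dlog u_1)-\dlog u_1=\dlog w_g .
\]
Then $\dlog u_1-\eta$ is an invariant form over $R_n[1/u_1]$. It has a pole, so it is nonzero. This contradicts Proposition \ref{prop:forms}.
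\end{proof}

\section{Computations of $K(n)$-local Picard groups}

We now assemble the results. We first compute the algebraic Picard groups, then realize their elements by invertible modules, and end with the exotic groups. For a large subgroup $G$, write $G_0=G\cap\Sn$ and $\Delta=G/G_0$. Recall that $m$ is the order of the image of $G_0$ in $\F_{p^n}^\times$. Recall also that $f=n/|\Delta|$ if $G$ is open, and $f=0$ otherwise.

\subsection{The algebraic Picard Mackey functor}

\begin{mainthm}\label{thm:alg}
Let $n\ge2$ and let $G\le\Gn$ be large. The map
\[
H^1_c(G;W^\times)\oplus\Z_p\longrightarrow H^1_c(G;A^\times),\qquad(\chi,\lambda)\longmapsto\chi\cdot\langle\omega\rangle^\lambda,
\]
is injective with finite cokernel. It is an isomorphism unless $(n,p)$ is exceptional.
\end{mainthm}
\begin{proof}
For an open subgroup $U\le\Sn$, Proposition \ref{prop:dlog} shows that $\lambda\mapsto\langle\omega\rangle^\lambda$ embeds $\Z_p$ in $H^1_c(U;\Lambda)$, and that the cokernel embeds in $H^1_c(U;\Omega)/W\alpha$. By Theorem \ref{thm:rankone}, this cokernel is finite, and it is zero outside the exceptional cases.

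If $G_0$ is open, put $U=G_0$. Otherwise $G_0$ has Lie algebra $\mathfrak{sl}_1(D)$, so it meets the central subgroup $1+p^2\Z_p$ trivially. In that case $U=G_0\times(1+p^2\Z_p)$ is open. The center acts trivially on $\Lambda$, so in both cases $\Lambda^{G_0}=\Lambda^U=0$. The inflation--restriction sequence now gives
\[
H^1_c(G;\Lambda)\hookrightarrow H^1_c(G_0;\Lambda)\cong H^1_c(U;\Lambda).
\]
The classes $\langle\omega\rangle^\lambda$ are defined on all of $\Gn$. So the statement of the first paragraph also holds for $H^1_c(G;\Lambda)$. These classes lift to $H^1_c(G;A^\times)$, and the theorem follows from the exact sequence
\[
0=\Lambda^G\to H^1_c(G;W^\times)\to H^1_c(G;A^\times)\to H^1_c(G;\Lambda).\qedhere
\]
\end{proof}

\begin{rem}
For $(n,p)=(2,2)$ and $G=\mathbb{G}_2$ the cokernel is nonzero, by the computation in \cite{BSSWpic}. So at least this exception is necessary.
\end{rem}

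If $G$ is open, let $\zeta\colon G_0\to\Z_p$ be a surjection obtained from $\det$ by dividing out torsion. If $G$ is not open, then $\det(G_0)$ is finite, and we put $\zeta=0$.

\begin{lem}\label{lem:char}
We have $H^1_c(G;W^\times)=\Hom_c(G_0,W^\times)^\Delta$. Its prime-to-$p$ part is cyclic of order $m$, generated by $\bar w$. Its pro-$p$ part contains
\[
\{a^\zeta:a\in(1+pW)^\Delta\}
\]
with finite index, and this subgroup has $\Z_p$-rank $f$. For odd $p$ it is the whole pro-$p$ part and is isomorphic to $\Z_p^f$.
\end{lem}
\begin{proof}
The extension $W/W^\Delta$ is unramified, so $H^i(\Delta;W^\times)=0$ for $i>0$. This gives the first claim. The character $\bar w$ embeds the maximal prime-to-$p$ quotient of $G_0$ in $\mu_{p^n-1}$, which gives the second.

The Lie algebra of $G_0\cap\SL_1(D)$ is perfect. So every continuous homomorphism $G_0\to\Z_p$ kills this subgroup and is a multiple of $\zeta$. The group $1+pW$ is isomorphic to $\Z_p^n$ for odd $p$, and to $\{\pm1\}\times\Z_2^n$ for $p=2$. Since $\Hom_c(G_0,\{\pm1\})$ is finite and $\zeta$ is invariant under conjugation by $G$, the remaining claims follow.
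\end{proof}

The map in Main Theorem \ref{thm:alg} commutes with restriction and transfer, provided that $\Z_p$ is regarded as a constant Mackey functor. At odd primes the formulas are as follows.

\begin{cor}
Let $p$ be odd and $(n,p)\ne(2,3)$. Let $G_1\le G_2\le\Sn$ be open, with associated integers $m_1$ and $m_2$. Put $i=[G_2:G_1]$, and let $p^a$ be the $p$-part of $[\det G_2:\det G_1]$. With compatible normalizations of $\zeta$, restriction (downwards) and transfer (upwards) are given by
\[
\begin{tikzcd}[column sep=tiny,row sep=large]
\Pic^{\alg,0}(G_2)\ar[r,phantom,"\cong"]&\Z/m_2\oplus\Z_p\oplus W\ar[d,bend right,"1\oplus1\oplus p^a"']\\
\Pic^{\alg,0}(G_1)\ar[r,phantom,"\cong"]&\Z/m_1\oplus\Z_p\oplus W.\ar[u,bend right,"i\oplus i\oplus(i/p^a)"']
\end{tikzcd}
\]
\end{cor}
\begin{proof}
We identify $1+pW$ with $W$ by the logarithm. The classes $\bar w$ and $\langle\omega\rangle$ restrict to themselves, and $\zeta_{G_2}$ restricts to $p^a\zeta_{G_1}$. The transfer is then determined by $\mathrm{tr}\circ\mathrm{res}=i$, together with the fact that it preserves the torsion-free subgroups $\Hom_c(-,1+pW)$.
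\end{proof}

\subsection{Realization by invertible modules}

The constructions in the next proof are adapted from known ones for the sphere: $p$-adic spheres \cite{HMS}, the determinant sphere \cite{BBGS}, and invertible objects attached to quadratic extensions \cite{CSY}.

\begin{prop}\label{prop:realize}
Let $G$ be large. The image of $\varepsilon$ has finite index in $\Pic^{\alg}(G)$. The map $\varepsilon$ is surjective if $(n,p)$ is not exceptional and either $p$ is odd or $G\le\Sn$.
\end{prop}
\begin{proof}
The $p$-adic spheres of \cite{HMS} realize the closed subgroup generated by the suspension. This subgroup contains $\bar w$ and all $\langle\omega\rangle^\lambda$. It remains to treat the pro-$p$ part of $H^1_c(G;W^\times)$.

First let $G=G_0$ be open and let $a\in1+pW$. The ring $E_n^{h\Sn}$ is obtained from the $K(n)$-local sphere by adjoining the $(p^n-1)$-st roots of unity \cite[\S5.4]{Rognes}. So $a$ lifts to $\pi_0(E_n^{hG})$. Put $G^1=\ker\zeta$, choose $\gamma\in G$ with $\zeta(\gamma)=1$, and let $P_a$ be the fiber of
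\[
\gamma-a\colon E_n^{hG^1}\longrightarrow E_n^{hG^1}.
\]
After base change along $E_n^{hG}\to E_n$, this map becomes the operator $\psi(x)\mapsto\psi(x+1)-a\psi(x)$ on continuous functions $\psi\colon\Z_p\to\pi_*(E_n)$. Dividing by $a^x$ turns it into a unit multiple of the usual difference operator. It is therefore surjective, and its kernel is free of rank one on $a^x$. By Theorem \ref{thm:LZ}(1), $P_a$ is invertible, and $\varepsilon(P_a)=a^{\pm\zeta}$, with a sign that depends only on conventions.

Next let $G$ be any open subgroup. For an invertible $E_n^{hG_0}$-module $P$, the norm $\bigotimes_{\delta\in\Delta}\delta^*P$ descends along the faithful $\Delta$-Galois extension $E_n^{hG}\to E_n^{hG_0}$ \cite{MS,BBHS}. Restriction from $H^1_c(G;A^\times)$ to $H^1_c(G_0;A^\times)$ is injective, since its kernel is $H^1(\Delta;W^\times)=0$. So the norm of $P_a$ realizes $N(a)^{\pm\zeta}$, where $N\colon1+pW\to(1+pW)^\Delta$ is the norm map. This map is surjective because $W/W^\Delta$ is unramified. By Main Theorem \ref{thm:alg} and Lemma \ref{lem:char}, we have proved the finite index statement, and also surjectivity for odd $p$.

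Finally let $p=2$ and $G=G_0$. Every character $G\to1+2W$ is the product of some $a^\zeta$ and a character $\chi\colon G\to\{\pm1\}$. If $\chi\ne1$, it is realized by the cofiber of $E_n^{hG}\to E_n^{h\ker\chi}$. Indeed, this map base changes to the diagonal $E_n\to E_n\times E_n$, and $G$ permutes the two factors through $\chi$.
\end{proof}

\begin{mainthm}\label{thm:top}
Let $n\ge2$ and let $G\le\Gn$ be large.
\begin{enumerate}
\item If $p$ is odd and $(n,p)\ne(2,3)$, there is an exact sequence
\[
0\to\kappa\bigl(E_n^{hG}\bigr)\to\Pic_{K(n)}\bigl(E_n^{hG}\bigr)\to\Z/2m\oplus\Z_p\oplus\Z_p^{f}\to0
\]
in which $\Sigma E_n^{hG}$ maps to $(1,1,0)$. In particular, $\Sigma E_n^{hG}$ is not a $p$-th power.
\item If $G$ is open, then at every prime $\Pic_{K(n)}(E_n^{hG})$ is the sum of $\Z_p^{1+f}$ and a group of bounded exponent.
\item If $2p-1>n^2$, $(p-1)\nmid n$, and $\mu_{p-1}\le G$, then
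\[
\Pic_{K(n)}\bigl(E_n^{hG}\bigr)\cong\Z/2m\oplus\Z_p^{1+f}.
\]
\end{enumerate}
\end{mainthm}
\begin{proof}
(1) By Main Theorem \ref{thm:alg} and Lemma \ref{lem:char}, $\Pic^{\alg,0}(G)\cong\Z/m\oplus\Z_p\oplus\Z_p^f$, and $\omega$ corresponds to $(1,1,0)$. The closed subgroup generated by the suspension is procyclic and contains $\Z/m\oplus\Z_p$ with index $2$. So it is isomorphic to $\Z/2m\oplus\Z_p$, and it is a complement to $\Z_p^f$ in $\Pic^{\alg}(G)$. Now apply Proposition \ref{prop:realize}.

(2) The open group $G$ contains a central element $z\in\Z_p^\times$ of infinite order. It acts on $\pi_{2j}(E_n)$ by $z^{\pm j}$, and it acts trivially on cohomology. Hence
\begin{equation}\label{eqn:bounded}
H^s_c(G;\pi_t(E_n))\text{ is killed by a power of $p$ when }t\ne0 .
\end{equation}
By Theorem \ref{thm:LZ}(2), $\kappa(E_n^{hG})$ has a finite filtration by subquotients of such groups, so it has bounded exponent. By Main Theorem \ref{thm:alg}, Lemma \ref{lem:char} and Proposition \ref{prop:realize}, the image of $\varepsilon$ is the sum of $\Z_p^{1+f}$ and a finite group. So the torsion subgroup of $\Pic_{K(n)}(E_n^{hG})$ has bounded exponent, and the quotient by it is $\Z_p^{1+f}$. A torsion subgroup of bounded exponent is a direct summand.

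(3) The hypotheses imply that $p\geq 5$ and that $\Gn$ has no $p$-torsion. Hence $\mathrm{cd}_pG\le n^2<2p-1$, and $\kappa(E_n^{hG})=0$ by Theorem \ref{thm:LZ}(3). Now apply (1).
\end{proof}

\begin{exmp}
Let $2p-1>n^2$ and $(p-1)\nmid n$. Consider the $\Z_p$-extension of the $K(n)$-local sphere defined by the determinant. Each finite layer has Picard group $\Z/2(p^n-1)\oplus\Z_p^2$. The whole extension has Picard group $\Z/2(p^n-1)\oplus\Z_p$, and the suspension is a topological generator.
\end{exmp}

\subsection{Infinite exotic Picard groups}

Hovey--Strickland \cite[\S15.2]{HS} observed at height $2$ that Picard-graded homotopy groups of the sphere need not be finitely generated. Our last result is of a similar kind, and concerns the Picard group itself.

\begin{mainthm}\label{thm:exotic}
Let $n\ge3$ be odd and $2p-1>n^2$. For every open pro-$p$ subgroup $G\le\Sn$, the group $\kappa(E_n^{hG})$ is infinite.
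\end{mainthm}
\begin{proof}
Put $r=n^2$ and $j=(r-1)/2$. Since $(p-1)\nmid n$, the group $G$ is torsion-free. So it is a Poincar\'e duality group of dimension $r$. We show that the term $E_2^{r,r}=H^r_c(G;\omega^j)$ in Theorem \ref{thm:LZ}(2) survives and is infinite. As $r$ is the top filtration, this term is then a subgroup of $\kappa(E_n^{hG})$.

All differentials leaving $E^{r,r}$ vanish because $\mathrm{cd}_pG=r$. An incoming differential $d_\rho$ has source $E_\rho^{r-\rho,r-\rho+1}$ with $2\le\rho\le r$, and this source is zero unless $\rho$ is odd. The central subgroup $\mu_{p-1}$ acts on the extension $E_n^{hG}\to E_n$, and so on the spectral sequence. It acts on the source with weight $(r-\rho)/2$ and on the target with weight $(r-1)/2$. The difference $(\rho-1)/2$ lies strictly between $0$ and $p-1$. By \eqref{eqn:bounded}, the target has bounded $p$-power exponent, as does the source when $\rho<r$. When $\rho=r$, the action on the source is trivial. In either case equivariance forces $d_\rho=0$.

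The group $H^r_c(G;\omega^j)$ surjects onto $H^r_c(G;\omega^j/p)$, which is the module of coinvariants $(\omega^j/p)_G$. Since $G$ is pro-$p$, Theorem \ref{thm:GH}(1) gives $\bigwedge^d\Omega/p\cong\omega^n/p$. By local duality, the Pontryagin dual of the coinvariants is
\[
H^d_{\bar\fm}(\omega^i/p)^G,\qquad i=n-j .
\]
For every integer $l$, the class $e^l/(u_1\cdots u_d)$ spans the socle of $H^d_{\bar\fm}(\omega^l/p)$ over $\F_{p^n}$. It is therefore fixed by the pro-$p$ group $G$.

Let $q$ be a power of $p$, and write $i=ql+(p-1)a$ with $0\le a<q$. Apply the $q$-th power Frobenius to the socle class, and then multiply by $v_1^a$. Both operations are equivariant. We obtain the invariant class
\[
\frac{e^i}{u_1^{q-a}u_2^q\cdots u_d^q}\in H^d_{\bar\fm}(\omega^i/p).
\]
These classes are nonzero. Since $d\ge2$, they are linearly independent as $q$ varies. Hence the coinvariants are infinite.
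\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} K. Ardakov and S. J. Wadsley, \emph{Equivariant line bundles with connection on the $p$-adic upper half plane}, arXiv:2309.05462.

\bibitem{BBGS} T. Barthel, A. Beaudry, P. G. Goerss and V. Stojanoska, \emph{Constructing the determinant sphere using a Tate twist}, Math. Z. 301 (2022).

\bibitem{BMR} T. Barthel, L. Mann, R. Ray, T. M. Schlank, A. Senger, J. Weinstein and X. Zhou, \emph{On the chromatic splitting conjecture in coheight 1}, arXiv:2611.27879.

\bibitem{BSSWrat} T. Barthel, T. M. Schlank, N. Stapleton and J. Weinstein, \emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.

\bibitem{BSSWpic} T. Barthel, T. M. Schlank, N. Stapleton and J. Weinstein, \emph{On Hopkins' Picard group}, arXiv:2407.20958.

\bibitem{BBHS} A. Beaudry, I. Bobkova, M. Hill and V. Stojanoska, \emph{Invertible $K(2)$-local $E$-modules in $C_4$-spectra}, Algebr. Geom. Topol. 20 (2020).

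\bibitem{CSY} S. Carmeli, T. M. Schlank and L. Yanovski, \emph{Chromatic cyclotomic extensions}, Geom. Topol. 28 (2024).

\bibitem{CDN} P. Colmez, G. Dospinescu and W. Nizio\l, \emph{Integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces}, Duke Math. J. 170 (2021).

\bibitem{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem{Faltings} G. Faltings, \emph{A relation between two moduli spaces studied by V. G. Drinfeld}, Contemp. Math. 300 (2002).

\bibitem{Fargues} L. Fargues, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld et applications cohomologiques}, in Progr. Math. 262, Birkh\"auser, 2008.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque 47--48 (1977).

\bibitem{Gross} B. H. Gross, \emph{Ramification in $p$-adic Lie extensions}, Ast\'erisque 65 (1979).

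\bibitem{GH} B. H. Gross and M. J. Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994).

\bibitem{HMS} M. J. Hopkins, M. Mahowald and H. Sadofsky, \emph{Constructions of elements in Picard groups}, Contemp. Math. 158 (1994).

\bibitem{HS} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.

\bibitem{LZ} G. Li and N. Zhang, \emph{The inverse limit topology and profinite descent on Picard groups in $K(n)$-local homotopy theory}, arXiv preprint (2023).

\bibitem{Ma} C. Ma, \emph{Invariant primes in Lubin--Tate space and Hovey--Strickland at every height}, arXiv:2610.10072.

\bibitem{MS} A. Mathew and V. Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016).

\bibitem{OAIfin} OpenAI, \emph{Finite generation for the $K(n)$-local sphere}, preprint (2026), github.com/openai/math.

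\bibitem{OAIchai} OpenAI, \emph{Stabilizer orbits and thick tensor ideals of dualizable $K(n)$-local spectra}, preprint (2026), github.com/openai/math.

\bibitem{Rognes} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no. 898.

\bibitem{Scholze} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

\bibitem{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem{Torii} T. Torii, \emph{On degeneration of one-dimensional formal group laws and applications to stable homotopy theory}, Amer. J. Math. 125 (2003).

\bibitem{Weinstein} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016).

\end{thebibliography}
\end{document}
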